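\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Mixing for\\ Stochastic Staircase Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Creutz's theorem that almost every
stochastic staircase transformation is mixing, the classical staircases
included. We also show that its extension to triangular arrays is false as
stated, and prove a corrected version.
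\end{abstract}

\section{Introduction}

A rank-one transformation is built by repeatedly cutting a column into $r_n$
pieces and stacking the pieces with spacers between them. Ornstein \cite{Or72}
obtained mixing examples by choosing the spacers at random. Adams \cite{Ad98}
proved mixing for staircases, which have $j$ spacers above the $j$th piece,
under the restricted growth condition that $r_n^2$ be small compared with the
height of the column. Creutz and Silva \cite{CS10} and Ryzhikov \cite{Ry11a}
showed that finite measure and $r_n\to\infty$ suffice. Later variants of the
staircase argument appear in \cite{CPR22} and \cite{Cr26}.

Creutz \cite{Cr21} replaced $j$ by the position at time $j$ of a random walk,
and called the result a stochastic staircase. Our purpose is to give a simpler
proof of his theorem.

\begin{theorem*}[Theorem \ref{T:main}]
Let the steps of the walk be integer-valued, aperiodic and of finite mean. Then
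almost surely every resulting stochastic staircase transformation with
$r_n\to\infty$ and finite measure is mixing.
\end{theorem*}

The steps may have either sign or be constant, and no growth restriction is
placed on $r_n$.

The proof in \cite{Cr21} passes back and forth between three ergodicity
properties of the spacers and of the transformation. It uses high moment
estimates, an iterated van der Corput inequality and the mixing criteria of
\cite{CS04} and \cite{CS10}. It needs a further argument when growth is
unrestricted, and it quotes the case of constant steps from \cite{CS10}. None of
this is used here. We write a correlation as an explicit sum over pairs of
subcolumns, cut the sum into blocks, and apply the Cauchy--Schwarz inequality to
each block. The only property of the transformation needed beforehand is total
ergodicity. For nonconstant steps, the main new observation is that finite
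measure leaves only $e^{o(r_n)}$ ways for the subcolumns to be paired. One
application of Azuma's inequality then controls all pairings at once, whatever
the growth of $r_n$.

Several ingredients are borrowed. The recursion in Lemma \ref{L:rec} is the
coefficient form of the Riesz product formula for rank-one spectra (see
\cite{Bo93}). Bounding correlations by ergodic averages along spacer sums goes
back to \cite{Or72} and \cite{Ad98}; see also \cite{CS04} and \cite{Ry11b}. A
union bound over pairings is familiar from the longest common subsequence
problem \cite{ChS75}. For constant steps the ideas are those of Adams (a change
of step size followed by the Blum--Hanson estimate) and of Ryzhikov
\cite{Ry11a} (averaging over the step size). Our contribution in that case is
only to run both from a single inequality, Lemma \ref{L:stair}.

The second theorem of \cite[Section 6]{Cr21} lets the law of the steps change
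from stage to stage. That statement is false without further hypotheses, as
Example \ref{E:parity} shows. Theorem \ref{T:array} is a corrected version, and
none of its three added hypotheses can be omitted. We do not treat the remarks
in \cite{Cr21} on dependent steps (which include Ornstein's spacers) or on
polynomial spacers.

\section{Preliminaries}

\subsection{Spectral Measures}

Let $T$ be an invertible measure-preserving transformation of a probability
space $(X,\mu)$. A real $f\in L^2$ of mean zero has \textbf{correlations}
$\gamma$ and \textbf{spectral measure} $\sigma$ given by
\[
\gamma(t)=\int f\cdot(f\circ T^t)\,d\mu=\int_{S^1}z^t\,d\sigma(z).
\]
Recall that $T$ is \textbf{mixing} if and only if $\gamma(t)\to0$ as
$t\to\infty$ for a dense set of such $f$. An ergodic $T$ is \textbf{totally
ergodic}, meaning that every $T^k$ with $k\ge1$ is ergodic, if and only if no
root of unity other than $1$ is an eigenvalue. In that case $\sigma$ gives no
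mass to the roots of unity.

\subsection{Azuma's Inequality}

We use the following form of Azuma's inequality \cite{Az67}. If $Y_1,\dots,Y_M$
take values in $[0,1]$, are adapted to a filtration $(\mathcal G_i)$, and
satisfy $\E[Y_i\mid\mathcal G_{i-1}]\le\alpha$, then
\begin{equation}\label{azuma}
P(Y_1+\dots+Y_M>\alpha M+y)\le e^{-y^2/(2M)}\qquad(y>0).
\end{equation}

\section{Rank-One Transformations}

\subsection{Cutting and Stacking}

The \textbf{column} $C_n$ consists of $h_n$ intervals of measure $w_n$, its
\textbf{levels}, and $T$ translates each level but the last onto the next. Start
with $h_0=1$. To form $C_{n+1}$, cut $C_n$ into $r_n$ \textbf{subcolumns} of
equal width, put $s_{n,j}\ge0$ new levels (\textbf{spacers}) above subcolumn $j$
for $0\le j<r_n$, and stack the results in order. Subcolumn $j$ then begins at
level
\[
p_{n,j}=jh_n+s_{n,0}+\dots+s_{n,j-1}
\]
of $C_{n+1}$. When $n$ is understood we write $r,h,s_j,p_j$.

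We always assume that $r_n\to\infty$ and that $X=\bigcup C_n$ has finite
measure, normalized to be $1$. Put
\[
\eta_n=\frac1{r_nh_n}\sum_j s_{n,j},\qquad\text{so that}\qquad
h_{n+1}=(1+\eta_n)r_nh_n .
\]
Since $\mu(C_{n+1})=(1+\eta_n)\mu(C_n)$, finite measure is equivalent to
$\sum\eta_n<\infty$. In particular $\eta_n\to0$.

A \textbf{level function} of $C_n$ is constant on each level and zero off $C_n$.
It is also a level function of every later column. It is standard that level
functions are dense in $L^2$ and that $T$ is ergodic.

\subsection{Correlations}

Fix a real level function $f$ with mean zero and $|f|\le1$. Multiples of such
functions are dense among the real functions of mean zero, so to prove mixing it
is enough to show that $\gamma(t)\to0$ for each such $f$.

Take $n$ large enough that $f$ is a level function of $C_n$. Let $f_n(i)$ be its
value on level $i$, with $f_n(i)=0$ unless $0\le i<h_n$, and define
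\[
\rho_n(u)=w_n\sum_{i\in\mathbb Z}f_n(i)f_n(i+u).
\]
Then $|\rho_n|\le1$, and $\rho_n(u)=0$ for $|u|\ge h_n$. At most $|u|$ levels
pass an end of the column within $u$ steps, so
\begin{equation}\label{approx}
|\gamma(u)-\rho_n(u)|\le|u|w_n\le|u|/h_n .
\end{equation}
For $t\ge0$ set
\begin{equation}\label{cn}
c_n(t)=\frac1r\sum_{0\le j<j'<r}\rho_n\big(t-(p_{j'}-p_j)\big).
\end{equation}

\begin{lemma}\label{L:rec}
For $t\ge h_n$ we have $|\gamma(t)-c_n(t)|\le t/h_{n+1}$. If
\begin{equation}\label{goal}
\lim_{n\to\infty}\ \sup_{t\ge0}|c_n(t)|=0,
\end{equation}
then $\gamma(t)\to0$.
\end{lemma}

\begin{proof}
Since $f_{n+1}(i)=\sum_jf_n(i-p_j)$ and $w_{n+1}=w_n/r$, for $t\ge0$ we have
\[
\rho_{n+1}(t)=\frac1r\sum_{j,j'}\rho_n(t+p_j-p_{j'})=\rho_n(t)+c_n(t),
\]
because the terms with $j>j'$ vanish. If $t\ge h_n$ then $\rho_n(t)=0$, and
\eqref{approx} gives the first claim. If $h_n\le t<h_{n+1}$ then
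$\rho_{n+2}(t)=c_n(t)+c_{n+1}(t)$, and this differs from $\gamma(t)$ by at most
$t/h_{n+2}\le1/r_{n+1}$.
\end{proof}

\begin{lemma}\label{L:block}
For any integers $u_0,\dots,u_{L-1}$,
\[
\Big|\frac1L\sum_{l<L}\rho_n(u_l)\Big|^2\le
\int\Big|\frac1L\sum_{l<L}z^{u_l}\Big|^2d\sigma(z)
+\frac{\max_{l,l'}|u_l-u_{l'}|}{h_n}.
\]
\end{lemma}

\begin{proof}
The average on the left is $w_n\sum_if_n(i)g(i)$, where
$g(i)=\frac1L\sum_lf_n(i+u_l)$. By Cauchy--Schwarz its square is at most
$w_n\sum_ig(i)^2=L^{-2}\sum_{l,l'}\rho_n(u_l-u_{l'})$. Now apply \eqref{approx}.
\end{proof}

\subsection{Eigenvalues}

\begin{lemma}\label{L:eig}
If $\lambda$ is an eigenvalue of $T$, then
$\displaystyle\frac1{r_n}\sum_{j=1}^{r_n-1}|\lambda^{s_{n,j}-s_{n,j-1}}-1|\to0$.
\end{lemma}

\begin{proof}
Take $g$ with $g\circ T=\lambda g$ and $|g|=1$, and level functions $g_n$ of
$C_n$ with $\|g-g_n\|_1\to0$. For $j<r-1$ the map $T^{h+s_j}$ carries subcolumn
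$j$ onto subcolumn $j+1$ without changing the value of $g_n$. Hence
\[
\frac{\mu(C_n)}r\sum_{j<r-1}|\lambda^{h+s_j}-1|\le2\|g-g_n\|_1\to0 .
\]
Now use $|\lambda^{s_j-s_{j-1}}-1|\le|\lambda^{h+s_j}-1|+|\lambda^{h+s_{j-1}}-1|$.
The one term left over, $j=r-1$, contributes at most $2/r$.
\end{proof}

\section{Stochastic Staircase Transformations}

\begin{definition}
An integer-valued random variable $b$ is \textbf{aperiodic} when
$P(\ell\nmid b)>0$ for every $\ell\ge2$. Let $b_1,b_2,\dots$ be independent
copies of $b$, and put $a_0=0$ and $a_j=b_1+\dots+b_j$. A \textbf{stochastic
staircase transformation} generated by $b$ is a rank-one transformation with
spacers
\[
s_{n,j}=x_n+a_j\qquad(0\le j<r_n),
\]
where the \textbf{padding} $x_n$ is any integer making these nonnegative.
\end{definition}

The classical staircases are the case $b=1$, $x_n=0$. Writing
$a_j^{(k)}=a_j+\dots+a_{j+k-1}$, we have in general
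\begin{equation}\label{diff}
p_{j+k}-p_j=k(h_n+x_n)+a_j^{(k)} .
\end{equation}

\begin{proposition}\label{P:te}
If $b$ is aperiodic, then for almost every $(b_i)$ all the resulting stochastic
staircase transformations are totally ergodic.
\end{proposition}

\begin{proof}
By the strong law, almost surely
$\frac1r\sum_{j=1}^{r-1}|\lambda^{b_j}-1|\to\E|\lambda^b-1|>0$ for each of the
countably many roots of unity $\lambda\ne1$. Apply Lemma \ref{L:eig}.
\end{proof}

\section{Properties of Stochastically Generated Sequences}\label{S:random}

In this section $b$ is nonconstant and has finite mean. Fix a Borel function
$\Phi:S^1\to[0,1]$ with $\Phi(z)\ge|\E z^b|$ such that
\begin{equation}\label{Phi}
\Phi<1\text{ off the roots of unity, and }\Phi
\text{ is bounded away from $1$ on some arc.}
\end{equation}
One choice is $\Phi(z)=|\E z^b|$. This function is continuous, and it equals $1$
only if $z^{\alpha-\beta}=1$ for all values $\alpha,\beta$ taken by $b$ with
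positive probability.

\subsection{A Single Block}

Let $\F_i$ be the $\sigma$-algebra generated by $b_1,\dots,b_i$. Given $L\ge1$,
define for $j\ge0$ and $k\ge1$
\[
Q_{j,k}(z)=\Big|\frac1L\sum_{l<L}z^{a_{j+l}^{(k)}}\Big|^2 .
\]
This is $\F_{j+k+L-2}$-measurable and lies in $[0,1]$.

\begin{lemma}\label{L:one}
There are Borel functions $\delta_L$, depending only on $\Phi$ and $L$, such
that
\[
\E[Q_{j,k}(z)\mid\F_{j+k-1}]\le\delta_L(z)\qquad\text{for all }j,k,z,
\]
and $\delta_L(z)\to0$ as $L\to\infty$ whenever $z$ is not a root of unity.
\end{lemma}

\begin{proof}
Expanding the square gives monomials whose exponents, up to sign, are
\begin{equation}\label{exponent}
a_{j+l+u}^{(k)}-a_{j+l}^{(k)}=\sum_{i=0}^{k-1}(b_{j+l+i+1}+\dots+b_{j+l+i+u}),
\qquad 0\le u<L .
\end{equation}
For $1\le v\le u$, the variable $b_{j+l+k+u-v}$ occurs here exactly $\min(v,k)$
times, and its index is at least $j+k$. Integrating out these $u$ variables
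bounds the conditional expectation of the monomial, in modulus, by
\[
\pi_u(z)=\sup_{k\ge1}\ \prod_{v=1}^u\Phi\big(z^{\min(v,k)}\big).
\]
So we may take $\delta_L=\frac2L\sum_{u=0}^{L-1}\pi_u$, and it remains to show
that $\pi_u(z)\to0$ when $z$ is not a root of unity.

The powers of $z$ visit the arc in \eqref{Phi} infinitely often. So, given
$\eps>0$, there is $V$ with $\prod_{v\le V}\Phi(z^v)\le\eps$. This bounds the
product in $\pi_u(z)$ whenever $k,u\ge V$. For each of the finitely many $k<V$,
the product is at most $\Phi(z^k)^{u-k}$, which tends to $0$.
\end{proof}

\subsection{Patterns}

The following definition records how subcolumns are paired in \eqref{cn}. In the
application, $N_j$ will be the position of subcolumn $j$ in units of $h$.

\begin{definition}
Let $0<\eta\le1$ and $R=\lfloor(1+\eta)r\rfloor$. An \textbf{$(r,\eta)$-pattern}
consists of integers $0\le N_0<\dots<N_{r-1}<R$ and $1\le\kappa<R$. Its
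\textbf{pairs} are the $(j,j')$ with $N_{j'}=N_j+\kappa$. Consider the intervals
$I=\{iL,\dots,iL+L-1\}$, $i\ge0$. Whenever $I$ and $I+\kappa$ both lie in
$\{N_0,\dots,N_{r-1}\}$, the pairs with $N_j\in I$ have the form $(j+l,j+k+l)$,
$0\le l<L$, for some $j\ge0$ and $k\ge1$. We call this set of pairs the
\textbf{block} $(j,k)$.
\end{definition}

Distinct blocks share no first coordinate and no second coordinate, so there are
at most $r/L$ of them. Moreover,
\begin{equation}\label{left}
\text{at most $L(2\eta r+1)$ pairs lie in no block.}
\end{equation}
Indeed, at most $\eta r$ integers of $[0,R)$ are missing from the pattern, and
each spoils at most two intervals $I$. Any other $I$ that carries a pair but no
block has $R-1,R\in I+\kappa$, and there is at most one such $I$. Finally, a
pattern is determined by $\kappa$ and the missing integers, so the number of
patterns is at most
\begin{equation}\label{count}
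2r\sum_{i\le\eta r}\binom{2r}{i}\le2r\,(2e/\eta)^{\eta r}.
\end{equation}

\begin{proposition}\label{P:all}
Given $0<\eps<1$ and $L\ge1$, there are $\eta\in(0,\eps/L]$ and $C$, depending
only on $\eps$ and $L$, with the following property. For each $r$, outside an
event of probability at most $C(1+\E|b|)\,re^{-\eta r}$, every
$(r,\eta)$-pattern satisfies
\begin{equation}\label{small}
\frac Lr\sum_{\text{blocks }(j,k)}Q_{j,k}(z)\le3\eps
\qquad\text{for all $z$ with }\delta_L(z)\le\eps .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\eta\le\eps/L$ so small that $2\eta+\eta\log(2e/\eta)\le\eps^2/(2L)$.

Fix a pattern and a point $z$ with $\delta_L(z)\le\eps$, and list the blocks in
increasing order of $j+k$. Consecutive values of $j+k$ differ by at least $L$,
so the $\sigma$-algebra $\F_{j+k-1}$ of each block determines the terms of all
earlier blocks. By Lemma \ref{L:one} and \eqref{azuma}, the left side of
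\eqref{small} exceeds $2\eps$ with probability at most $e^{-\eps^2r/(2L)}$.

Apply this to every pattern and to every point of an
$(\eps e^{-\eta r}/L)$-dense subset of $\{\delta_L\le\eps\}$ having
$O(e^{\eta r})$ points. By \eqref{count} and the choice of $\eta$, the total
probability of failure is $O(re^{-\eta r})$.

Outside a further event of probability at most $r\,\E|b|\,e^{-\eta r}$, we have
$|b_1|+\dots+|b_r|\le e^{\eta r}$. The exponents \eqref{exponent} are then at
most $Le^{\eta r}$ in modulus, so the left side of \eqref{small} is
$Le^{\eta r}$-Lipschitz in $z$. The bound $2\eps$ on the finite subset therefore
gives \eqref{small}.
\end{proof}

\section{Mixing on Stochastic Staircase Transformations}

\begin{theorem}\label{T:main}
Let $b$ be an aperiodic integer-valued random variable with finite mean. For
almost every $(b_i)$, every resulting stochastic staircase transformation with
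$r_n\to\infty$ and finite measure is mixing.
\end{theorem}

The null set does not depend on $(r_n)$ or $(x_n)$, so these may themselves be
random. By Proposition \ref{P:te} we may assume that $T$ is totally ergodic, and
by Lemma \ref{L:rec} it is enough to prove \eqref{goal}.

\subsection{Nonconstant Steps}\label{S:nonconst}

\begin{proof}[Proof of Theorem \ref{T:main} for nonconstant $b$]
By the Borel--Cantelli lemma we may assume that, for every rational
$\eps\in(0,1)$ and every $L$, the conclusion of Proposition \ref{P:all} holds
for all large $r$.

Fix such an $\eps$. Since $\sigma$ gives no mass to the roots of unity,
$\delta_L\to0$ $\sigma$-almost everywhere. Choose $L$ with
$\sigma\{\delta_L>\eps\}\le\eps$, and take $\eta$ from Proposition \ref{P:all}.
Let $n$ be so large that $\eta_n\le\eta$ and \eqref{small} holds for $r=r_n$.

Put $N_j=\lfloor p_j/h\rfloor$. These integers increase strictly, and
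$N_{r-1}+1\le h_{n+1}/h\le(1+\eta)r$. A nonzero term of $c_n(t)$ has
$|p_{j'}-p_j-t|<h$, so $\kappa=N_{j'}-N_j$ satisfies $|\kappa-t/h|<2$. Thus the
sum \eqref{cn} may be restricted to the pairs of at most four
$(r,\eta)$-patterns.

Fix one of these patterns. For a block $(j,k)$, let $B_{j,k}$ be the average of
its $L$ terms $\rho_n(u_l)$, where $u_l=t-(p_{j+k+l}-p_{j+l})$. We have
$u_{l+1}-u_l=s_{j+l}-s_{j+k+l}$, so Lemma \ref{L:block} and \eqref{diff} give
\[
B_{j,k}^2\le\int Q_{j,k}\,d\sigma+\frac1h\sum_{l<L}(s_{j+l}+s_{j+k+l}).
\]
On summing over the blocks, each $s_i$ is counted at most twice. Hence, by
Cauchy--Schwarz and \eqref{small},
\[
\Big(\frac Lr\sum_{\text{blocks}}|B_{j,k}|\Big)^2
\le\frac Lr\sum_{\text{blocks}}B_{j,k}^2
\le3\eps+\sigma\{\delta_L>\eps\}+2L\eta_n\le6\eps .
\]
By \eqref{left}, the pairs in no block contribute at most $2\eps+L/r$. Therefore
\[
\sup_{t\ge0}|c_n(t)|\le4\big(\sqrt{6\eps}+2\eps+L/r_n\big)
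\]
for all large $n$, which proves \eqref{goal}.
\end{proof}

\subsection{Constant Steps}

A constant aperiodic $b$ equals $1$ or $-1$. The average of the spacers
$s_{n,j}=x_n+bj$ is then at least $(r_n-1)/2$, so $\eta_n\to0$ gives
\begin{equation}\label{growth}
r_n=o(h_n)\qquad\text{and}\qquad h_{n+1}=o(h_n^2).
\end{equation}
Put
\[
A(L,k)=\Big\|\frac1L\sum_{l<L}f\circ T^{lk}\Big\|_2,\qquad\text{so that}\qquad
A(L,k)^2=\frac1{L^2}\sum_{l,l'<L}\gamma\big((l-l')k\big).
\]
By total ergodicity, $A(L,k)\to0$ as $L\to\infty$ for each fixed $k\ge1$.

Given $n$ and $t$, call $(j,k)$ \textbf{active} when $0\le j<j+k<r$ and
$|p_{j+k}-p_j-t|<h$. Only active $(j,k)$ contribute to $c_n(t)$, so we may
assume that there is one. Let $K$ be the least $k$ that occurs, and put
$D=2+\lceil Kr/h\rceil$.

\begin{lemma}\label{L:stair}
If $r\le h$, then for every $L\ge1$,
\[
|c_n(t)|\le\frac6D\sum_{k=K}^{K+D-1}A(L,k)+10\sqrt{LD/r}.
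\]
\end{lemma}

\begin{proof}
With $H=h+\min_js_j$ we have $kH\le p_{j+k}-p_j\le k(H+r)$. If $(j,k)$ is active
then $kH<t+h$, while $t-h<K(H+r)$. Subtracting gives $k-K<2+Kr/h\le D$. In
particular $k/h\le(K+D)/h\le2D/r$.

For fixed $k$, the numbers $p_{j+k}-p_j$ form an arithmetic progression of
difference $\pm k$. So the active $j$ form an interval, of cardinality
$m_k\le\min(r,3h/K)$. Since $D\le3+Kr/h$, it follows that $m_k\le6r/D$. Cut this
interval into runs of length $L$ and a remainder shorter than $L$. By Lemma
\ref{L:block}, the terms of each run have average at most $A(L,k)+\sqrt{2LD/r}$
in modulus. Summing over $k$,
\[
|c_n(t)|\le\frac6D\sum_{k=K}^{K+D-1}A(L,k)+6\sqrt{2LD/r}+LD/r .
\]
This proves the lemma when $LD\le r$. Otherwise use
$|c_n(t)|\le\sum_km_k/r\le6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for constant $b$]
Consider any sequence of pairs $(n,t)$ with $n\to\infty$. We must show that
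$c_n(t)\to0$. Since $K<r$, \eqref{growth} gives $D/r\le3/r+r/h\to0$, so the last
term in Lemma \ref{L:stair} tends to $0$ for fixed $L$. Passing to a
subsequence, we are in one of three cases.

\emph{Case 1: $K$ is constant.} Then $D=3$ eventually, and
$\limsup|c_n(t)|\le2\sum_{k=K}^{K+2}A(L,k)$. Let $L\to\infty$.

When $t\le Mh_n$ with $M$ a fixed integer, we have $K\le M$. So this case and
the first part of Lemma \ref{L:rec} show that
\begin{equation}\label{near}
\lim_{n\to\infty}\ \max_{h_n\le t\le Mh_n}|\gamma(t)|=0
\qquad\text{for every }M.
\end{equation}

\emph{Case 2: $D\to\infty$.} For $u\ge1$, the average of $\gamma(uk)$ over $D$
consecutive values of $k$ is at most $A(D,u)$ in modulus. Hence, for fixed
$L\ge2$,
\[
\frac1D\sum_{k=K}^{K+D-1}A(L,k)^2\le\frac1L+\max_{1\le u<L}A(D,u)\to\frac1L .
\]
So $\limsup|c_n(t)|\le6/\sqrt L$, and we let $L\to\infty$.

\emph{Case 3: $K\to\infty$ and $D$ is constant.} Fix $\eps>0$ and take
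$L=\lceil\eps r\rceil$. Each $k\in[K,K+D)$ tends to infinity and is $O(L)$.
Choose $m$ with $h_{m-1}<k\le h_m$, and put $q=\lceil h_m/k\rceil$. Then
$h_m\le qk\le2h_m$. Also $h_m=o(k^2)$ by \eqref{growth}, so $q=o(k)=o(L)$.

Fix $M\ge2$. Apart from fewer than $Mq$ integers, $[0,L)$ is a disjoint union of
progressions of length $M$ and difference $q$. Therefore
\[
A(L,k)\le A(M,qk)+\frac{Mq}L
\le\Big(\frac1M+\max_{1\le u<M}|\gamma(uqk)|\Big)^{1/2}+\frac{Mq}L ,
\]
and the right side tends to $M^{-1/2}$ by \eqref{near}. As $M$ is arbitrary,
$A(L,k)\to0$. Lemma \ref{L:stair} now gives
$\limsup|c_n(t)|\le10\sqrt{\eps D}$, and we let $\eps\to0$.
\end{proof}

\subsection{Triangular Arrays}

Now let $b_n$ denote an integer-valued random variable of finite mean attached
to stage $n$, and let $b_{n,1},b_{n,2},\dots$ be independent copies of it.
Different rows may depend on one another in any way. The spacers are
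$s_{n,j}=x_n+b_{n,1}+\dots+b_{n,j}\ge0$.

\begin{theorem}\label{T:array}
Suppose that
\begin{enumerate}
\item[(i)] $\limsup_nP(\ell\nmid b_n)>0$ for every $\ell\ge2$, and
\item[(ii)] $\sup_n|\E z^{b_n}|<1$ for every $z\in S^1$ that is not a root of
unity.
\end{enumerate}
Then almost surely every resulting transformation is mixing, provided that it
has finite measure and
\begin{enumerate}
\item[(iii)] $r_n/\log(n+\E|b_n|)\to\infty$.
\end{enumerate}
\end{theorem}

If $\E|b_n|$ is bounded by a polynomial in $r_n$, as in \cite{Cr21}, then (iii)
says only that $r_n/\log n\to\infty$.

\begin{proof}
Put $\Phi(z)=\sup_n|\E z^{b_n}|$. By (ii), the closed sets $\{\Phi\le1-1/i\}$
cover all but countably many points of $S^1$, so by Baire's theorem one of them
contains an arc. Thus \eqref{Phi} holds, and Section \ref{S:random} applies to
every row with the same $\delta_L$, $\eta$ and $C$.

Fix $\eps$, $L$ and a root of unity $\lambda$. Call $(n,r)$ bad if the
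conclusion of Proposition \ref{P:all} fails for row $n$, or if
\[
\frac1r\sum_{j=1}^{r-1}|\lambda^{b_{n,j}}-1|<\E|\lambda^{b_n}-1|-\eps .
\]
By that proposition and \eqref{azuma}, the probability of this is
$O\big((1+\E|b_n|)e^{-cr}\big)$, where $c>0$ and the implied constant do not
depend on $n$ or $r$. These bounds have a finite sum over $n\ge2$ and
$r\ge(3/c)\log(n+\E|b_n|)$. So almost surely, for all rational $\eps$ and all
$L$ and $\lambda$, condition (iii) implies that only finitely many $(n,r_n)$ are
bad.

By (i), $\limsup_n\E|\lambda^{b_n}-1|>0$ when $\lambda\ne1$, so Lemma
\ref{L:eig} shows that $T$ is totally ergodic. The proof in Section
\ref{S:nonconst} now applies, with row $n$ used at stage $n$.
\end{proof}

\section{Examples}

\subsection{Mixing Examples}

Theorem \ref{T:main} covers the classical staircases ($b=1$) and the random
staircases of \cite{Cr21} ($b$ geometric). Theorem \ref{T:array} covers steps
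uniform on $\{1,\dots,t_n\}$ with $t_n\ge2$, provided that the measure is finite
and $r_n/\log(n+t_n)\to\infty$. Indeed, such steps satisfy
$P(\ell\nmid b_n)\ge\frac12$ and $|\E z^{b_n}|\le(1+|1+z|)/3$.

\subsection{Nonmixing Examples}

The theorem on arrays in \cite{Cr21} assumes only that each $b_n$ is aperiodic,
that $\E b_n$ is bounded by a polynomial in $r_n$, that $r_n\to\infty$, and that
the measure is finite. Each example below meets these assumptions and violates
exactly one of (i)--(iii). In all of them the rows are independent and $x_n=0$.
The measure is finite because $\eta_n\le4r_n/h_n\le4r_n2^{-n}$.

\begin{example}[Failure of (i)]\label{E:parity}
Let $r_n=2n+2$. Let $b_n=1$ with probability $2^{-n-1}$, and otherwise let $b_n$
be $2$ or $4$ with equal probability. Since $\sum r_n2^{-n-1}<\infty$, almost
surely all spacers are even from some stage on. As $r_n$ is even, $h_n$ and all
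$p_{n,j}$ are then even for large $n$. The functions equal to $(-1)^i$ on level
$i$ of $C_n$ therefore extend one another, and they define an eigenfunction with
eigenvalue $-1$. So $T$ is almost surely not mixing.
\end{example}

For the other two examples, note that if stage $n$ has no spacers then
$\mu(T^{h_n}B\cap B)\ge(1-1/r_n)\mu(B)$ for every union $B$ of levels of $C_n$.
Infinitely many such stages therefore rule out mixing.

\begin{example}[Failure of (ii)]
Let $r_n=n+2$ and $b_n\in\{0,1\}$, with $P(b_n=1)$ equal to $\frac12$ for odd
$n$ and to $2^{-n-1}$ for even $n$. Almost surely, all large even stages have no
spacers.
\end{example}

\begin{example}[Failure of (iii)]
Let $r_n=\lfloor\log_2(n+4)\rfloor$ and let $b_n$ be uniform on $\{0,1\}$. Stage
$n$ has no spacers with probability at least $1/(n+4)$. By the second
Borel--Cantelli lemma, this almost surely happens infinitely often.
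\end{example}

\end{document}
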